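\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\KV}[1]{\mathrm{K}_0(\mathrm{Var}_{#1})}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\at}{at}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

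\title[Quantum cohomology and good reduction]{Quantum cohomology and good reduction\\ of curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in residue characteristic zero, potential good reduction of a curve, or of a surface of Kodaira dimension~$0$ or~$2$, is determined by its class in the Grothendieck ring of varieties modulo~$\LL-1$. This obstructs smooth fillings in all dimensions, even when the monodromy is trivial. We also show that atoms of quantum cohomology are not compatible with the motivic nearby fiber.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

It is a classical problem to decide whether a smooth projective family over a punctured curve can be completed by a smooth fiber after a finite base change. For abelian varieties and K3 surfaces (see~\cite{Kul,PP}) this is decided by the monodromy on cohomology. In general it is not: counterexamples are given by curves degenerating to compact type, by quintic surfaces~\cite{Fri}, and by nodal degenerations in even dimension~\cite{Voi}. For curves one can use the fundamental group instead~\cite{Oda}, and for varieties of general type the uniqueness of stable limits.

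Neither substitute survives when a variety is hidden inside a rationally connected one. Suppose, for example, that a family of surfaces~$S \subset \PP^N$ has trivial monodromy and no smooth limit. Can the blowup~$\Bl_S\PP^N$ have a smooth projective limit? Such a limit need not itself be a blowup, so there is no evident way to extract a limit of~$S$ from it. All that links the two varieties is a relation in the Grothendieck ring, in which~$[S]$ is multiplied by a polynomial in the class~$\LL$ of the affine line. So we ask:
\begin{quote}
\emph{Is good reduction determined by the class in the Grothendieck ring after~$\LL$ is inverted, or even after~$\LL$ is set equal to~$1$?}
\end{quote}

A second question turns out to be closely related. Two recent tools for proving irrationality are both homomorphisms out of the Grothendieck ring. One is the motivic nearby fiber~$\Vol$, used by Nicaise and Shinder~\cite{NS} (see also~\cite{KT}). The other is the decomposition of quantum cohomology into \emph{atoms}, due to Katzarkov, Kontsevich, Pantev and Yu~\cite{KKPY}. \emph{Can the atoms of the general fiber of a degeneration be computed from its motivic nearby fiber?} This is true for Betti numbers in the form of the Euler characteristic, and one would like it to be true for atoms.

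We answer the first question affirmatively for curves and for surfaces of Kodaira dimension~$0$ and~$2$, and the second one negatively. In fact, the failure in the second question is the invariant that answers the first.

Let~$K$ be the algebraic closure of~$\CC(t)$ in the field of Puiseux series. A \emph{model} of a projective $K$-variety~$X$ is a flat projective morphism~$\cX \to B$ to a smooth complex curve, with~$\CC(t) \subset \CC(B) \subset K$ and~$\cX_K \cong X$, such that the $t$-adic valuation has a center~$0 \in B$. Thus finite base changes are always allowed. We say that a smooth projective variety over~$K$ has \emph{smooth reduction} if it has a model with smooth fiber~$\cX_0$. For curves, \emph{good reduction} means smooth reduction. A surface has \emph{good reduction} if some smooth projective surface birational to it has a model whose special fiber is normal with at most Du Val singularities.

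Let~$\mathrm{G}_n \subset \KV{K}$ be the subgroup generated by
\begin{itemize}
\item the classes of varieties with smooth reduction, of any dimension;
\item the ideal~$(\LL - 1)$;
\item the classes of all varieties of dimension less than~$n$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let~$X_1,\dots,X_k$ be smooth projective varieties of dimension~$n$ over~$K$. Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:curves} all of them are curves of positive genus, or
\item\label{it:zero} all of them are surfaces of Kodaira dimension~$0$, or
\item\label{it:general} all of them are surfaces of general type.
\end{enumerate}
If~$\sum m_i[X_i] \in \mathrm{G}_n$ for some positive integers~$m_i$, then every~$X_i$ has good reduction.
\end{theorem}

Two varieties are \emph{L-equivalent} if their classes agree after inverting~$\LL$, see~\cite{KS}.

\begin{corollary}\label{cor:hosts}
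Let~$X$ be as in~\ref{it:curves}, \ref{it:zero}, or~\ref{it:general}. Then~$X$ has good reduction in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is L-equivalent to a curve or a surface with good reduction;
\item $X \subset Y$ has codimension at least~$2$, and both~$Y$ and~$\Bl_XY$ have smooth reduction;
\item $X \subset Y$ is the transverse zero locus of a section of a vector bundle~$E$ of rank at least~$2$, and both~$Y$ and the divisor~$F \subset \PP_Y(E^\vee)$ defined by this section have smooth reduction.
\end{enumerate}
\end{corollary}

In~(ii) and~(iii) no relation between the two smooth models is assumed. Case~(iii) covers the Fano hosts of complete intersections constructed in~\cite{KKLL}.

The intermediate Jacobian of a rational threefold is a product of Jacobians of curves~\cite{CG}. If the threefold has smooth reduction, Hodge theory shows that these curves degenerate at worst to curves of compact type. We obtain more.

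\begin{corollary}\label{cor:threefolds}
Let~$X$ be a rational smooth projective threefold over~$K$ with smooth reduction. Then every curve whose Jacobian is a factor of the principally polarized intermediate Jacobian of~$X$ has smooth reduction.
\end{corollary}

Our last result answers the second question. We denote by~$\at$ the homomorphism that records the even and odd dimensions of the atoms, see~\S\ref{ss:type}.

\begin{theorem}\label{thm:wahl}
There are surfaces~$S$ over~$K$ with~$p_g = q = 0$, both Dolgachev surfaces and minimal surfaces of general type, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ has a single atom, of even dimension~$b_2(S)+2$, whereas~$\at(\Vol[S])$ involves only atoms of points and curves;
\item no positive multiple of~$[S]$ lies in~$\mathrm{G}_2$.
\end{enumerate}
In particular, $\at \circ \Vol \ne \at$, and~$\at(\Vol[X])$ is not even a function of~$\at(X)$.
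\end{theorem}

For such a surface and any embedding~$S \subset \PP^N$ of codimension at least~$2$, the variety~$\Bl_S\PP^N$ is rational and all its cohomology is algebraic, so its monodromy is trivial after a base change. Nevertheless no variety L-equivalent to it has smooth reduction.

The main step in case~\ref{it:general} is to extend the \emph{canonical volume} of surfaces to an additive, deformation invariant function on varieties of all dimensions that is unchanged by multiplication by~$\LL$ (Proposition~\ref{prop:uvw}). Atoms isolate the cohomology of the minimal model of a surface, and Noether's formula then recovers the volume. In a semistable degeneration the total volume of the components drops unless the reduction is good, and this drop is an additive function vanishing on~$\mathrm{G}_2$.

\begin{remark}
The deep ingredient is Iritani's blowup theorem~\cite{Iri}. Atoms, their additivity, and their description for minimal surfaces are due to~\cite{KKPY}; the link with Bittner's presentation is explained in~\cite{CKK}. We use only a coarse version of atoms, which is deformation invariant, and we derive its properties from~\cite{Iri} in~\S\ref{sec:atoms}. Atoms at conifold degenerations are studied by Hodge-theoretic methods in~\cite{Rah}. If~$\LL$ is not inverted, the class of a non-uniruled variety determines its birational type by~\cite{LL}, but this argument sets~$\LL = 0$ and says nothing in the situations above. What is new here, as far as we know, is the comparison of atoms with~$\Vol$ and the resulting criterion.
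\end{remark}

\begin{remark}
We have not found the two questions stated in print, and our answer to the first one is incomplete. In Kodaira dimension~$1$ we treat only degenerations such as those in Theorem~\ref{thm:wahl}, because our invariants do not see the multiplicities of multiple fibers. We prove no analogue of Theorem~\ref{thm:main} for~$n \ge 3$ or in positive residue characteristic.
\end{remark}

In~\S\ref{sec:atoms} we construct three additive invariants of complex varieties. In~\S\ref{sec:degenerations} we compute how they change in degenerations and prove Theorem~\ref{thm:main}. The corollaries and Theorem~\ref{thm:wahl} are proved in~\S\ref{sec:applications}.

\medskip
\noindent{\bf Conventions.}
Varieties are connected unless stated otherwise, and additive invariants are extended to disjoint unions by summation. The projective bundle~$\PP(E)$ parameterizes lines in~$E$. A surface is \emph{ruled} if it is birational to~$C \times \PP^1$; in characteristic zero this is equivalent to being uniruled. We put~$\vol(S) = 0$ if~$S$ is ruled, and~$\vol(S) = K_{S_{\min}}^2$ otherwise, where~$S_{\min}$ is the minimal model. So~$\vol$ is a birational invariant, and it is positive exactly for surfaces of general type.

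\section{Atoms and additive invariants}\label{sec:atoms}

All varieties in this section are smooth, projective, and complex. In~\S\ref{ss:type} we define coarse atoms, in~\S\ref{ss:blowups} we check that they are additive, and in~\S\ref{ss:invariants} we turn them into numerical invariants.

\subsection{Coarse atoms}\label{ss:type}

Write an even cohomology class on~$X$ as~$\tau = \tau^0 + \tau^2 + \tau^+$, where the summands have degree~$0$, degree~$2$, and degrees at least~$4$. For an effective class~$d \in H_2(X,\ZZ)/\mathrm{torsion}$ put~$y^d = Q^de^{\tau^2 \cdot d}$, where~$Q$ is the Novikov variable. By the unit and divisor axioms, the big quantum product on~$H^*(X,\CC)$ at~$\tau$ is given by
\begin{equation}\label{eq:product}
(\alpha \star \beta,\gamma) = \sum_{d}\sum_{m \ge 0} \frac{y^d}{m!}\,\langle \alpha,\beta,\gamma,\tau^+,\dots,\tau^+\rangle_{0,m+3,d}.
\end{equation}
An invariant~$\langle \alpha,\beta,\gamma,\phi_1,\dots,\phi_m\rangle_{0,m+3,d}$ of homogeneous classes vanishes unless
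\begin{equation}\label{eq:dimension}
\deg\alpha + \deg\beta + \deg\gamma + \sum_{i=1}^m(\deg\phi_i - 2) = 2\dim X - 2K_X \cdot d.
\end{equation}
Hence the structure constants of~$\star$ are series~$\sum_d f_d(\tau^+)y^d$ whose coefficients~$f_d$ are \emph{polynomials}. There are finitely many effective classes of bounded degree with respect to an ample class. So such series form a ring, and this ring is a domain, as one sees from the terms of lowest degree. Let~$R_X$ be its $\CC$-subalgebra generated by the structure constants, and let
\begin{equation*}
\QH(X) = (H^*(X,\CC) \otimes R_X,\star).
\end{equation*}
This is a supercommutative $R_X$-algebra, finite and free as a module.

\begin{definition}
Embed~$R_X$ into an algebraically closed field~$\Omega$, and write~$\QH(X) \otimes_{R_X} \Omega = \prod_i A_i$ as a product of local superalgebras. We call the~$A_i$ the \emph{atoms} of~$X$ and put
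\begin{equation*}
\at(X) = \sum_i [\dim A_i^{\mathrm{even}},\dim A_i^{\mathrm{odd}}].
\end{equation*}
This is an element of the free abelian group~$\mathrm{At}$ on the symbols~$[a,b]$ with~$a \ge 1$, $b \ge 0$.
\end{definition}

The decomposition into local factors is stable under extensions of algebraically closed fields, so~$\at(X)$ does not depend on the embedding.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The element~$\at(X)$ is constant in smooth projective families over a connected base.
\item If~$K_X$ is nef, then~$\at(X) = [\dim H^{\mathrm{even}}(X),\dim H^{\mathrm{odd}}(X)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parallel transport identifies the Gromov--Witten invariants of the fibers, hence also the series~\eqref{eq:product}, the rings~$R_X$, and the algebras~$\QH(X)$. This proves~(i).

If~$K_X$ is nef, then~\eqref{eq:dimension} shows that~$\alpha \star \beta$ has only components of degree at least~$\deg\alpha + \deg\beta$. So the classes of positive degree span a nilpotent ideal of codimension one, and the algebra is local.
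\end{proof}

\subsection{Blowups}\label{ss:blowups}

Let~$i \colon Z \hookrightarrow X$ be a smooth subvariety of codimension~$r \ge 2$ with normal bundle~$N$. Let~$\pi \colon \tilde X \to X$ be its blowup, with exceptional divisor~$D$. Put
\begin{equation*}
\Lambda = \CC((q^{-1/s}))[[Q]], \qquad s = 2(r-1),
\end{equation*}
where~$Q$ is the Novikov variable of~$X$. Let~$\tilde\tau$ be the formal coordinates on~$H^{\mathrm{even}}(\tilde X)$. The Novikov variables of~$\tilde X$ and~$Z$ are sent to~$\Lambda$ by
\begin{equation}\label{eq:novikov}
Q_{\tilde X}^{\,d} \mapsto Q^{\pi_*d}q^{-D \cdot d},
\qquad
Q_Z^{\,d} \mapsto Q^{i_*d}q^{-c_1(N) \cdot d/(r-1)}.
\end{equation}
We state Iritani's theorem with the odd coordinates set to zero.

\begin{theorem}[{\cite[Theorems~1.1 and~5.18, Corollary~1.2]{Iri}}]\label{thm:iritani}
There are even classes~$\tau$ on~$X$ and~$\varsigma_1,\dots,\varsigma_{r-1}$ on~$Z$, with coefficients in~$\Lambda[[\tilde\tau]]$, such that:
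\begin{enumerate}[label=\textup{(\roman*)}]
\item the coordinates of~$\tau - \tau|_{\tilde\tau = 0}$ and of the~$\varsigma_j - \varsigma_j|_{\tilde\tau = 0}$ together form a system of formal coordinates of~$\Lambda[[\tilde\tau]]$ over~$\Lambda$;
\item at~$Q = \tilde\tau = 0$ the degree~$2$ components of~$\tau$ and~$\varsigma_j$ have coefficients in~$\CC$, so that~\eqref{eq:product} can be evaluated at~$\tau$ and~$\varsigma_j$;
\item there is an isomorphism of superalgebras over~$\Lambda[[\tilde\tau]]$
\begin{equation*}
(H^*(\tilde X),\star_{\tilde\tau}) \cong (H^*(X),\star_\tau) \times \prod_{j=1}^{r-1}(H^*(Z),\star_{\varsigma_j}).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:blowup}
One has~$\at(\tilde X) = \at(X) + (r-1)\at(Z)$.
\end{corollary}

\begin{proof}
The ring~$\Lambda[[\tilde\tau]]$ is a domain. So it suffices to show that the homomorphisms from~$R_{\tilde X}$, $R_X$, and~$R_Z$ to~$\Lambda[[\tilde\tau]]$ that occur in~(iii) are injective. For~$R_{\tilde X}$ this holds because~$d \mapsto (\pi_*d,D \cdot d)$ is injective.

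Consider~$R_Z$ and fix~$j$. Write~$\varsigma_j = c + \sigma$ with~$c = \varsigma_j|_{\tilde\tau = 0}$. By~(i), the coordinates of~$\sigma$ are independent formal variables over~$\Lambda$. By~(ii) and~\eqref{eq:novikov}, the homomorphism has the form
\begin{equation*}
\sum_d f_d\,y^d \longmapsto \sum_d Q^{i_*d}\,\epsilon_d\,f_d(c^+ + \sigma^+)\,e^{\sigma^2 \cdot d},
\qquad \epsilon_d \in \Lambda^\times.
\end{equation*}
Take a nonzero series on the left and an ample class on~$X$. Let~$M$ be the finite set of classes~$d$ with~$f_d \ne 0$ whose degree is minimal. The part of the image of that degree in~$Q$ is
\begin{equation*}
\sum_{d \in M} Q^{i_*d}\,\bar\epsilon_d\,f_d(\bar c^+ + \sigma^+)\,e^{\sigma^2 \cdot d},
\end{equation*}
where a bar denotes the value at~$Q = 0$. Each polynomial~$f_d(\bar c^+ + \sigma^+)$ is nonzero. The exponentials~$e^{\sigma^2 \cdot d}$ for distinct~$d$ are linearly independent over the ring of series not involving~$\sigma^2$. Hence the image is nonzero. The same argument, with~$i$ replaced by the identity, applies to~$R_X$.
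\end{proof}

The next statement also follows from the theorem of Iritani and Koto~\cite{IK}. We deduce it from the blowup formula.

\begin{lemma}\label{lem:bundle}
If~$N$ is a vector bundle of rank~$r \ge 1$ on~$Z$, then~$\at(\PP_Z(N)) = r\at(Z)$.
\end{lemma}

\begin{proof}
We may assume~$r \ge 2$. Put~$Y = Z \times \PP^1$ and~$W = \PP_Y(\cO \oplus N)$. Embed~$Y$ in~$W$ as the section~$\PP_Y(\cO)$, with normal bundle~$N$, and embed~$Z$ in~$Y$ as~$Z \times \{0\}$. The blowup of~$W$ along the product of the ideals of~$Z$ and~$Y$ can be obtained in two ways. One can blow up~$Z$, which has codimension~$r+1$, and then the strict transform of~$Y$, which is isomorphic to~$Y$. Or one can blow up~$Y$, and then the preimage~$\PP_Z(N)$ of~$Z$, which has codimension~$2$. Corollary~\ref{cor:blowup} gives
\begin{equation*}
\at(W) + r\at(Z) + (r-1)\at(Y) = \at(W) + (r-1)\at(Y) + \at(\PP_Z(N)). \qedhere
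\end{equation*}
\end{proof}

By Bittner's theorem~\cite[Theorem~3.1]{Bit}, over a field of characteristic zero the Grothendieck group of varieties is generated by the classes of smooth projective varieties, subject only to~$[\varnothing] = 0$ and the relations~$[\tilde X] - [D] = [X] - [Z]$ for smooth blowups.

\begin{proposition}\label{prop:measure}
The function~$\at$ extends to a group homomorphism~$\KV{\CC} \to \mathrm{At}$ that vanishes on the ideal~$(\LL - 1)$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:blowup} and Lemma~\ref{lem:bundle} give~$\at(\tilde X) - \at(D) = \at(X) - \at(Z)$, so the extension exists. Moreover, $(\LL - 1)[X] = [X \times \PP^1] - 2[X]$ is sent to zero by Lemma~\ref{lem:bundle}.
\end{proof}

\subsection{Three numerical invariants}\label{ss:invariants}

Call a group homomorphism~$f$ from~$\KV{\CC}$ to an abelian group an \emph{additive deformation invariant} if it vanishes on the ideal~$(\LL - 1)$ and is constant in smooth projective families over connected bases. We have shown that~$\at$ is one. Another one is
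\begin{equation*}
h(X) = \sum_{p - q = 2}h^{p,q}(X),
\end{equation*}
the coefficient of~$z^2$ in the Hodge--Deligne polynomial evaluated at~$(z,z^{-1})$.

\begin{proposition}\label{prop:uvw}
There are additive deformation invariants~$u,v,w \colon \KV{\CC} \to \ZZ$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The invariant~$w$ vanishes on a point and on~$\PP^1$, and~$w(C) = 2g-1$ for a curve~$C$ of genus~$g \ge 1$.
\item The invariants~$u$ and~$v$ vanish on all varieties of dimension at most~$1$.
\item For a surface~$S$ one has~$u(S) = 0$ if~$S$ is ruled and~$u(S) = 1$ otherwise, and~$v(S) = \vol(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If~$\at(x) = \sum c_{a,b}[a,b]$, put
\begin{gather*}
w(x) = \sum_{b > 0}(b-1)\,c_{2,b},
\qquad
u(x) = \sum_{a \ge 3,\ b \ge 0}c_{a,b},
\\
v(x) = 12\,h(x) + \sum_{a \ge 3,\ b \ge 0}(12 - a - 2b)\,c_{a,b}.
\end{gather*}
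These are additive deformation invariants. By Lemmas~\ref{lem:basic} and~\ref{lem:bundle}, the values of~$\at$ on a point, on~$\PP^1$, and on a curve of genus~$g \ge 1$ are~$[1,0]$, $2[1,0]$, and~$[2,2g]$. This proves~(i). It also proves~(ii), because points and smooth projective curves generate the classes of all varieties of dimension at most~$1$.

The classes of birational smooth projective surfaces differ by an integer multiple of~$\LL$, so~$u$ and~$v$ are birational invariants of surfaces. Since~$[C \times \PP^1] \equiv 2[C]$ modulo~$\LL - 1$, they vanish on ruled surfaces. If~$S$ is not ruled, we may assume that~$K_S$ is nef. Then Lemma~\ref{lem:basic} gives~$\at(S) = [b_2 + 2,4q]$, where~$q$ is the irregularity, and~$b_2 + 2 \ge 3$. Hence~$u(S) = 1$ and
\begin{equation*}
v(S) = 12p_g + 10 - b_2 - 8q = 12(1 - q + p_g) - (2 - 4q + b_2).
\end{equation*}
By Noether's formula this equals~$K_S^2$.
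\end{proof}

\section{Degenerations}\label{sec:degenerations}

We now work over the field~$K$. In~\S\ref{ss:defect} we attach to each additive deformation invariant its defect. We compute the defects of curves in~\S\ref{ss:curves} and of surfaces in~\S\ref{ss:surfaces}.

\subsection{The defect}\label{ss:defect}

A model~$\cY \to B$ is \emph{semistable} if~$\cY$ is smooth, the fibers over~$B \setminus \{0\}$ are smooth, and~$\cY_0 = \sum_{i \in I}E_i$ is a reduced divisor with simple normal crossings. Every smooth projective $K$-variety has such a model, see~\cite[Theorem~7.17]{KM}. For~$\varnothing \ne J \subset I$ let~$E_J^\circ$ be the set of points that lie on~$E_i$ exactly for~$i \in J$.

\begin{theorem}[{\cite[\S3.1]{NS}}]\label{thm:vol}
There is a ring homomorphism~$\Vol \colon \KV{K} \to \KV{\CC}$ with~$\Vol(\LL) = \LL$ such that for every semistable model of a smooth projective variety~$X$ one has
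\begin{equation*}
\Vol[X] = \sum_{\varnothing \ne J \subset I}(1 - \LL)^{|J| - 1}[E_J^\circ].
\end{equation*}
\end{theorem}

In~\cite{NS} the source is the Grothendieck ring over the field of Puiseux series, and we have composed with the extension of scalars. If~$\dim X = n$, the formula gives
\begin{equation}\label{eq:vol}
\Vol[X] \equiv \sum_{i \in I}[E_i] + (\text{classes of dimension less than~$n$}) \pmod{\LL - 1}.
\end{equation}

Let~$f$ be an additive deformation invariant. For a smooth projective $K$-variety~$X$ put~$f(X) = f(\cX_b)$, where~$\cX \to B$ is a model and~$b \in B$ is general. Any two models become isomorphic over a dense open subset of a common cover, so this is well defined. Smooth blowups over~$K$ spread out to smooth blowups in families. So by Bittner's theorem~$f$ extends to a homomorphism on~$\KV{K}$, which again vanishes on the ideal~$(\LL - 1)$.

\begin{definition}
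The \emph{defect} of~$f$ is the homomorphism~$\delta_f = f - f \circ \Vol$ on~$\KV{K}$.
\end{definition}

\begin{lemma}\label{lem:vanishing}
The defect~$\delta_w$ vanishes on~$\mathrm{G}_1$, and the defects~$\delta_u$, $\delta_v$ vanish on~$\mathrm{G}_2$. If~$X$ is a curve and~$f = w$, or if~$X$ is a surface and~$f \in \{u,v\}$, then for every semistable model
\begin{equation}\label{eq:defect}
\delta_f(X) = f(X) - \sum_{i \in I}f(E_i).
\end{equation}
\end{lemma}

\begin{proof}
Every defect vanishes on~$(\LL - 1)$, because~$\Vol$ is a ring homomorphism fixing~$\LL$. If~$X$ has a model with smooth special fiber, then~$\Vol[X] = [\cX_0]$, so~$\delta_f(X) = 0$ by deformation invariance. The vanishing on classes of smaller dimension and formula~\eqref{eq:defect} both follow from~\eqref{eq:vol} and Proposition~\ref{prop:uvw}.
\end{proof}

In particular, $\delta_u$ and~$\delta_v$ are birational invariants of smooth projective surfaces over~$K$.

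\subsection{Curves}\label{ss:curves}

\begin{proposition}\label{prop:curves}
Let~$C$ be a smooth projective curve of genus~$g \ge 1$ over~$K$. Then~$\delta_w(C) \ge 0$, with equality if and only if~$C$ has good reduction.
\end{proposition}

\begin{proof}
Take a semistable model. Let~$g_i$ be the genus of~$E_i$, let~$m$ be the number of components with~$g_i > 0$, and let~$\ell$ be the first Betti number of the dual graph. Then~$g = \ell + \sum g_i$, and~\eqref{eq:defect} becomes
\begin{equation*}
\delta_w(C) = (2g - 1) - \sum_{g_i > 0}(2g_i - 1) = 2\ell + m - 1.
\end{equation*}
Since~$g \ge 1$, the numbers~$\ell$ and~$m$ are not both zero. So~$\delta_w(C) \ge 0$, with equality exactly when~$\ell = 0$ and~$m = 1$.

In that case the dual graph is a tree. If it has more than one vertex, some leaf is a rational curve, and this curve has self-intersection~$-1$. Contracting such leaves one at a time gives a smooth model. The converse is part of Lemma~\ref{lem:vanishing}.
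\end{proof}

\subsection{Surfaces}\label{ss:surfaces}

We first compute the defect from a model with mild singularities.

\begin{lemma}\label{lem:klt}
Let~$\cS$ be a model of a smooth projective surface~$S$. Assume that~$W = \cS_0$ is normal with quotient singularities and that~$K_\cS$ is $\QQ$-Cartier near~$W$. Let~$\tilde W$ be a resolution of~$W$. Then modulo~$\LL - 1$ the class~$\Vol[S] - [\tilde W]$ is a combination of classes of points and curves. In particular, $\delta_f(S) = f(S) - f(\tilde W)$ for~$f \in \{u,v\}$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by finite base change, and we may assume that the other fibers are smooth. By~\cite[Theorem~7.17]{KM}, after a base change there is a projective birational morphism~$\cY \to \cS$ from a semistable model of a surface birational to~$S$.

By inversion of adjunction~\cite[Theorem~5.50]{KM} the pair~$(\cS,W)$ is plt. Since~$W$ is Cartier, the threefold~$\cS$ has canonical singularities. Every exceptional divisor over a canonical threefold is ruled~\cite[Corollary~2.14]{Reid}. So all components of~$\cY_0$ other than the strict transform of~$W$ are ruled.

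Modulo~$\LL - 1$, the class of a ruled surface is a combination of points and curves, and the classes of birational surfaces differ by an integer. The claim now follows from~\eqref{eq:vol}.
\end{proof}

\begin{corollary}\label{cor:good}
If a surface~$S$ has good reduction, then~$\delta_u(S) = \delta_v(S) = 0$.
\end{corollary}

\begin{proof}
By birational invariance we may assume that~$S$ has a model whose special fiber~$W$ has Du Val singularities. This model is Gorenstein near~$W$, so Lemma~\ref{lem:klt} applies. After a base change the family has a simultaneous resolution~\cite{Art}, so the minimal resolution~$\tilde W$ is a deformation of the general fiber. Plurigenera of surfaces are deformation invariant~\cite{Iit}, and they determine both the volume and whether the surface is ruled. Hence~$u(\tilde W) = u(S)$ and~$v(\tilde W) = v(S)$.
\end{proof}

For the converse we need a consequence of the Hodge index theorem.

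\begin{lemma}\label{lem:index}
Let~$T$ be a smooth projective complex surface and let~$\Delta$ be an effective $\QQ$-divisor such that~$P = K_T + \Delta$ is nef. Then~$P^2 \ge \vol(T)$. Moreover, $\Delta = 0$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P^2 = \vol(T) > 0$;
\item $P$ is numerically trivial and~$T$ is not ruled.
\end{enumerate}
\end{lemma}

\begin{proof}
If~$T$ is ruled, the only assertion is~$P^2 \ge 0$. Otherwise let~$M$ be the pullback of the canonical class of the minimal model of~$T$. Then~$M$ is nef, $M^2 = \vol(T)$, and~$P = M + G$ with~$G \ge \Delta \ge 0$. Therefore
\begin{equation*}
P^2 = M^2 + M \cdot G + P \cdot G \ge M^2.
\end{equation*}
In case~(i) we get~$M \cdot G = P \cdot G = 0$, hence~$G^2 = 0$. Since~$M^2 > 0$, the Hodge index theorem shows that~$G$ is numerically trivial. As~$G$ is effective, $G = 0$. In case~(ii), intersecting~$M + G$ with an ample class gives~$G = 0$. In both cases~$\Delta = 0$.
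\end{proof}

\begin{proposition}\label{prop:surfaces}
Let~$S$ be a smooth projective surface over~$K$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If~$S$ is of general type, then~$\delta_v(S) \ge 0$, with equality if and only if~$S$ has good reduction.
\item If~$S$ has Kodaira dimension~$0$, then~$\delta_u(S) = 0$ when~$S$ has good reduction, and~$\delta_u(S) = 1$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a semistable model~$\cY \to B$ and run the semistable minimal model program, see~\cite[\S7.1]{KM}. Since~$S$ is not ruled, it ends with a $\QQ$-factorial model~$\cS \to B$ of~$S_{\min}$ such that~$\cS_0$ is reduced, the pair~$(\cS,\cS_0)$ is dlt, and~$K_\cS$ is nef over~$B$. A component of~$\cY_0$ that gets contracted is covered by rational curves, so it is ruled and contributes nothing to~\eqref{eq:defect}. The other components are birational to the components~$V_1,\dots,V_m$ of~$\cS_0$.

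Each~$V_j$ is normal~\cite[Corollary~5.52]{KM}. Let~$\pi_j \colon T_j \to V_j$ be its minimal resolution. By adjunction~$(K_\cS + \cS_0)|_{V_j} = K_{V_j} + \Theta_j$, where the different satisfies~$\Theta_j \ge (\cS_0 - V_j)|_{V_j} \ge 0$. Write
\begin{equation*}
P_j = \pi_j^*(K_{V_j} + \Theta_j) = K_{T_j} + \Delta_j.
\end{equation*}
The divisor~$\Delta_j$ is effective because the resolution is minimal. The class~$P_j$ is nef because it is numerically the pullback of~$K_\cS$.

Suppose that~$\Delta_j = 0$ for some~$j$. Then~$\Theta_j = 0$. Since~$\cS_0 - V_j$ is $\QQ$-Cartier, $V_j$ meets no other component, and~$\cS_0 = V_j$ by connectedness. Moreover~$\pi_j$ is crepant, so~$V_j$ has Du Val singularities. We have shown:
\begin{equation}\label{eq:criterion}
\text{if some~$\Delta_j$ is zero, then~$m = 1$ and~$S$ has good reduction.}
\end{equation}

(i) Intersecting~$K_\cS^2$ with a general fiber and with~$\cS_0$ gives~$\vol(S) = \sum P_j^2$. So~\eqref{eq:defect} reads
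\begin{equation*}
\delta_v(S) = \sum_{j=1}^m\big(P_j^2 - \vol(T_j)\big).
\end{equation*}
Each term is nonnegative by Lemma~\ref{lem:index}. If the sum is zero, choose~$j$ with~$P_j^2 > 0$, which is possible since~$\vol(S) > 0$. Then~$\Delta_j = 0$ by Lemma~\ref{lem:index}(i), and~$S$ has good reduction by~\eqref{eq:criterion}. The converse is Corollary~\ref{cor:good}.

(ii) Let~$H$ be relatively ample on~$\cS$. The class~$K_\cS$ is numerically trivial on a general fiber, so~$\sum P_j \cdot \pi_j^*H = 0$, and each term of this sum vanishes. As~$P_j^2 \ge 0$, the Hodge index theorem shows that every~$P_j$ is numerically trivial. If some~$T_j$ is not ruled, then~$\Delta_j = 0$ by Lemma~\ref{lem:index}(ii), so~$S$ has good reduction and~$\delta_u(S) = 0$. If all~$T_j$ are ruled, then~$\delta_u(S) = 1$ by~\eqref{eq:defect}, and~$S$ does not have good reduction by Corollary~\ref{cor:good}.
\end{proof}

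\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let~$f$ be~$w$, $u$, or~$v$ in case~\ref{it:curves}, \ref{it:zero}, or~\ref{it:general}, respectively. Lemma~\ref{lem:vanishing} gives~$\sum m_i\delta_f(X_i) = 0$. By Propositions~\ref{prop:curves} and~\ref{prop:surfaces} all terms are nonnegative. Hence they all vanish, and by the same propositions every~$X_i$ has good reduction.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{L-equivalence, blowups, and Fano hosts}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:hosts}}]
(i) If~$X$ and~$Y$ are L-equivalent, they have the same Hodge--Deligne polynomial, hence the same dimension, and~$[X] \equiv [Y]$ modulo~$\LL - 1$. So their defects agree. The relevant defect of~$Y$ vanishes by Proposition~\ref{prop:curves} or Corollary~\ref{cor:good}. We conclude by Proposition~\ref{prop:curves} or~\ref{prop:surfaces} applied to~$X$.

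(ii) If~$r$ is the codimension, then~$[\Bl_XY] \equiv [Y] + (r-1)[X]$ modulo~$\LL - 1$. So~$(r-1)[X] \in \mathrm{G}_n$, and Theorem~\ref{thm:main} applies.

(iii) Let~$r$ be the rank of~$E$. The projection~$F \to Y$ is a Zariski locally trivial $\PP^{r-2}$-bundle over~$Y \setminus X$ and a Zariski locally trivial $\PP^{r-1}$-bundle over~$X$. So~$[F] \equiv (r-1)[Y] + [X]$ modulo~$\LL - 1$, and Theorem~\ref{thm:main} applies again.
\end{proof}

\subsection{Rational threefolds}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:threefolds}}]
By weak factorization~\cite{AKMW}, $X$ is obtained from~$\PP^3$ by a sequence of blowups and blowdowns of smooth projective threefolds along points and smooth curves. For each isomorphism class of curves~$C$ of positive genus, let~$m_C$ be the number of blowups with center~$C$ minus the number of blowdowns with center~$C$. Then for some integer~$m$
\begin{equation*}
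[X] \equiv m + \sum_C m_C[C] \pmod{\LL - 1}.
\end{equation*}
Blowing up~$C$ multiplies the principally polarized intermediate Jacobian by the Jacobian of~$C$, and blowing up a point does not change it~\cite[\S3]{CG}. The decomposition of a principally polarized abelian variety into indecomposable factors is unique. So by the Torelli theorem~$m_C$ is the multiplicity of the Jacobian of~$C$ in the intermediate Jacobian of~$X$. In particular~$m_C \ge 0$.

If~$X$ has smooth reduction, then~$\sum m_C[C] \in \mathrm{G}_1$. By Theorem~\ref{thm:main}, every curve with~$m_C > 0$ has smooth reduction.
\end{proof}

\subsection{Degenerations to rational surfaces}

We use two known constructions of $\QQ$-Gorenstein smoothings of normal \emph{rational} projective surfaces~$W$ with cyclic quotient singularities. In the first, due to Lee and Park~\cite{LP}, the general fiber is a simply connected minimal surface of general type with~$p_g = 0$ and~$K^2 = 2$. In the second, described by Cho and Lee~\cite{CL}, the general fiber is a Dolgachev surface with multiple fibers of multiplicities~$2$ and~$3$. Since~$H^2(W,\cO_W) = 0$, a polarization of~$W$ extends to the smoothing, and the smoothing can be taken to be projective over an algebraic curve.

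\begin{proof}[Proof of Theorem~\textup{\ref{thm:wahl}}]
Let~$S$ be the geometric generic fiber of one of these families, with~$t$ a local parameter at the special point. The class~$K_S$ is nef and~$q(S) = 0$, so~$\at(S) = [b_2(S) + 2,0]$ by Lemma~\ref{lem:basic}. The surface~$\tilde W$ is rational. So by Lemma~\ref{lem:klt} the class~$\Vol[S]$ is, modulo~$\LL - 1$, a combination of classes of points and curves. This proves~(i).

It follows that~$\delta_u(S) = 1$, and~(ii) follows from Lemma~\ref{lem:vanishing}.

Finally, let~$S'$ be the base change to~$K$ of a smooth complex fiber of the family. Then~$\at(S') = \at(S)$. But~$S'$ has a constant model, so~$\at(\Vol[S']) = \at(S) \ne \at(\Vol[S])$.
\end{proof}

\end{document}
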